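\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of octahedrality in free Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dantas, Mart\'inez-Cervantes, Rodr\'iguez Abell\'an and Rueda Zoca: if the Cunningham algebra of $E^{(\infty}$ is infinite-dimensional, then the free Banach lattice $FBL[E]$ has an octahedral norm, and the vectors realizing octahedrality can be found among the generators. The proof uses $L$-projections and Goldstine's theorem. The same method yields, in a few lines, their theorem on spaces with an almost square dual.
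\end{abstract}

\maketitle

\section{Introduction}

The free Banach lattice $FBL[E]$ over a Banach space $E$ was constructed by Avil\'es, Rodr\'iguez and Tradacete \cite{ART}. It is a lattice of functions on $E^*$, generated by an isometric copy $\{\delta_x:x\in E\}$ of $E$, and its norm is a supremum over finite families of functionals. A lower estimate for this norm therefore amounts to finding a suitable family.

Dantas, Mart\'inez-Cervantes, Rodr\'iguez Abell\'an and Rueda Zoca \cite{DMRR} studied when this norm is octahedral. Their main theorem shows that it is so if the Cunningham algebra of $E^{(\infty}$, the completed union of the even duals of $E$, is infinite-dimensional. Their proof identifies the Cunningham algebra with the centralizer of the dual and represents that dual as a function module. It then perturbs functionals by means of Urysohn functions and an extreme point. To return to $E$, it compares the free lattices over $E^{(\infty}$ and over the even duals, using the principle of local reflexivity. The relation between $FBL[E]$ and $FBL[E^{**}]$ was later developed further by Garc\'ia-S\'anchez and Tradacete \cite{GT}.

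The proof below needs no centralizers or function modules, and no free lattice other than $FBL[E]$. We take families of functionals that almost norm the given elements of $FBL[E]$ and make room in all of them for one more functional, of norm almost one. On $E^{(\infty}$ the room is provided by a single $L$-projection. The constraint on the enlarged families describes the unit ball of a Banach space, so Goldstine's theorem carries them down to $E$. Apart from the definition of $FBL[E]$ and basic duality, the only fact needed for the main estimate is that a product of $L$-projections is an $L$-projection.

Several ideas come from earlier work. The plan of working in $E^{(\infty}$ and descending one bidual at a time is that of \cite{DMRR}, and goes back to \cite{BR,AB}. Our use of an $L$-projection is an idempotent version of the perturbation in \cite[Theorem 3.3]{DMRR}. Adding one common functional is the idea behind \cite[Theorem 4.1]{DMRR} and behind the symmetric strong diameter two property of \cite{ANP}; for the link between that property and centralizers, see \cite[Section 2]{L}. Finally, the bidual computation in Lemma \ref{lem:descent} is an elementary special case of Dean's form of local reflexivity \cite{Dean}, and we prove it directly.

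Section \ref{sec:prelim} fixes the notation and contains two lemmas on the enlarged families. The main theorem is proved in Section \ref{sec:main}, and the theorem on almost square duals in Section \ref{sec:asq}. Section \ref{sec:remarks} collects two by-products and a question.

\section{Notation and preliminary results}\label{sec:prelim}

Scalars are real. We write $B_Z$ and $S_Z$ for the closed unit ball and the unit sphere of a Banach space $Z$, and regard $Z$ as a subspace of $Z^{**}$. The norm of $Z$ is \emph{octahedral} if, for all $z_1,\dots,z_n\in S_Z$ and $\eps>0$, some $z\in S_Z$ satisfies $\|z_i+z\|>2-\eps$ for every $i$. This is equivalent to the usual definition by finite-dimensional subspaces \cite[Proposition 2.1]{HLP}.

Call $y_1,\dots,y_m\in Z^*$ \emph{admissible} if $\sum_j|y_j(z)|\le\|z\|$ for all $z\in Z$. Interchanging two suprema gives
\begin{equation}\label{eq:signs}
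\sup_{z\in B_Z}\sum_{j=1}^m|y_j(z)|=\max_{\sigma\in\{-1,1\}^m}\Big\|\sum_{j=1}^m\sigma_jy_j\Big\|.
\end{equation}
For a positively homogeneous function $f\colon E^*\to\R$, put
\begin{equation}\label{eq:norm}
\|f\|=\sup\Big\{\sum_{j=1}^m|f(x_j^*)| : m\in\mathbb N,\ x_1^*,\dots,x_m^*\in E^*\text{ admissible}\Big\}.
\end{equation}
The functions of finite norm form a Banach lattice under the pointwise operations. Its closed sublattice generated by the functions $\delta_x(x^*)=x^*(x)$, $x\in E$, is $FBL[E]$, and $\|\delta_x\|=\|x\|$ \cite[Section 2]{ART}. Convergence in \eqref{eq:norm} implies uniform convergence on $B_{E^*}$, so every $f\in FBL[E]$ is $w^*$-continuous on $B_{E^*}$.

Fix $f_1,\dots,f_n\in S_{FBL[E]}$ and $\eta>0$. By \eqref{eq:norm}, for each $i$ there is an admissible family $x_{i1}^*,\dots,x_{im}^*\in E^*$ with
\begin{equation}\label{eq:start}
\sum_{j=1}^m|f_i(x_{ij}^*)|>1-\eta.
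\end{equation}
We have padded the families with zeros so that $m$ does not depend on $i$.

\begin{defn}
Let $Z$ be a Banach space containing $E$ as a subspace. A \emph{witness on $Z$} (for $f_1,\dots,f_n$ and $\eta$) consists of functionals $\phi,y_{ij}\in Z^*$, where $i\le n$ and $j\le m$, such that for every $i$:
\begin{enumerate}
\item[(W1)] the family $\phi,y_{i1},\dots,y_{im}$ is admissible;
\item[(W2)] $\sum_j|f_i(y_{ij}|_E)|>1-\eta$;
\item[(W3)] $\|\phi\|>1-\eta$.
\end{enumerate}
\end{defn}

A witness on $E$ itself gives the estimate we are after.

\begin{lem}\label{lem:estimate}
If there is a witness on $E$, then some $x\in S_E$ satisfies $\|f_i+\delta_x\|>2-4\eta$ for every $i$.
\end{lem}

\begin{proof}
By (W3), choose $x\in S_E$ with $\phi(x)>1-\eta$, and fix $i$. By (W1), $\sum_j|y_{ij}(x)|<\eta$. By (W1) and \eqref{eq:norm}, $|f_i(\phi)|+\sum_j|f_i(y_{ij})|\le1$, so (W2) gives $|f_i(\phi)|<\eta$. Testing $f_i+\delta_x$ on the same admissible family, we obtain
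\[
\|f_i+\delta_x\|\ge|f_i(\phi)+\phi(x)|+\sum_j|f_i(y_{ij})+y_{ij}(x)|>2(1-2\eta).\qedhere
\]
\end{proof}

Witnesses also pass from a bidual to the space.

\begin{lem}\label{lem:descent}
Let $E\subseteq Z$. If there is a witness on $Z^{**}$, then there is a witness on $Z$.
\end{lem}

\begin{proof}
For a Banach space $Y$, let $W(Y)$ be the space of families $w=(\phi,(y_{ij}))\in Y^{1+nm}$, with the norm $\|w\|=\|Tw\|$, where
\[
Tw=\Big(\phi+\sum_j\sigma_jy_{ij}\Big)_{i\le n,\ \sigma\in\{-1,1\}^m}\in\ell_\infty^{M}(Y),\qquad M=n2^m.
\]
Averaging over signs shows that each entry of $w$ has norm at most $\|w\|$, so this norm is equivalent to the product norm. Hence $W(Y)^{**}=(Y^{**})^{1+nm}$ as a vector space, with entrywise $w^*$-convergence. Since $T$ is an isometric embedding, so is $T^{**}\colon W(Y)^{**}\to\ell_\infty^M(Y^{**})$. Moreover, $T^{**}$ is given by the same scalar matrix as $T$. Therefore $W(Y)^{**}=W(Y^{**})$ isometrically.

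Take $Y=Z^*$. By \eqref{eq:signs}, condition (W1) describes the unit ball of $W(Y)$ for functionals on $Z$, and the unit ball of $W(Y^{**})$ for functionals on $Z^{**}$. Let $(\phi,(y_{ij}))$ be a witness on $Z^{**}$. By Goldstine's theorem, there is a net $(\phi^\alpha,(y_{ij}^\alpha))$ of families in $Z^*$ that satisfy (W1) and converge to it pointwise on $Z^{**}$. In particular, $y_{ij}^\alpha|_E\to y_{ij}|_E$ in $(B_{E^*},w^*)$, so (W2) holds eventually. So does (W3), because $\liminf_\alpha\|\phi^\alpha\|\ge\|\phi\|$.
\end{proof}

\section{Octahedrality from an infinite-dimensional Cunningham algebra}\label{sec:main}

Write $E^{(0}=E$ and $E^{(2k+2}=(E^{(2k})^{**}$, and let $E^{(\infty}$ be the completion of $\bigcup_kE^{(2k}$. An \emph{$L$-projection} on a Banach space $X$ is a linear projection $P$ with $\|z\|=\|Pz\|+\|z-Pz\|$ for all $z\in X$. The \emph{Cunningham algebra} $C(X)$ is the norm-closed linear span of the $L$-projections on $X$. The following is \cite[Theorem 3.1]{DMRR}.

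\begin{thm}\label{thm:main}
Let $E$ be a Banach space for which $C(E^{(\infty})$ is infinite-dimensional. For all $f_1,\dots,f_n\in S_{FBL[E]}$ and $\eps>0$ there is $x\in S_E$ such that
\[
\|f_i+\delta_x\|>2-\eps\qquad(i=1,\dots,n).
\]
Consequently, $FBL[E]$ has an octahedral norm.
\end{thm}

\begin{example}
The hypothesis holds for every non-reflexive \emph{$L$-embedded} space, that is, whenever $E^{**}=E\oplus_1N$ with $N\ne\{0\}$ \cite[Proposition 3.4]{AB}. This includes infinite-dimensional $L_1(\mu)$-spaces and preduals of infinite-dimensional von Neumann algebras \cite[Example IV.1.1]{HWW}. More examples are listed in \cite[Example 1]{DMRR}.
\end{example}

If $P$ and $Q$ are $L$-projections, then so are $I-P$ and $PQ$; see \cite[Proposition 1.7]{B} or \cite[Theorem I.1.10]{HWW}. The hypothesis of the theorem enters only through the next lemma, whose proof is the usual construction of a disjoint sequence in an infinite Boolean algebra.

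\begin{lem}\label{lem:small}
If $C(X)$ is infinite-dimensional, then there are non-zero $L$-projections $P_1,P_2,\dots$ on $X$ with $\|P_kz\|\to0$ for every $z\in X$.
\end{lem}

\begin{proof}
Call an $L$-projection $Q$ \emph{large} if $S=SQ$ for infinitely many $L$-projections $S$. By hypothesis, $I$ is large. Given a large $Q$, choose an $L$-projection $P=PQ$ other than $0$ and $Q$, and put $Q'=(I-P)Q$. Then $P$ and $Q'$ are non-zero $L$-projections, and $\|Qz\|=\|Pz\|+\|Q'z\|$ for all $z$. One of them is large, since $S=SQ$ implies $S=SP+SQ'$. Starting from $Q_0=I$ and always splitting a large piece, we obtain non-zero $L$-projections $P_k,Q_k$ with $\|Q_{k-1}z\|=\|P_kz\|+\|Q_kz\|$. Thus $\sum_k\|P_kz\|\le\|z\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $X=E^{(\infty}$ and $\eta=\eps/4$, and take $x_{ij}^*$ as in \eqref{eq:start}. For any Banach space $Z$, the canonical embedding $Z^*\to Z^{***}$ extends functionals from $Z$ to $Z^{**}$ linearly and isometrically. Iterating it and passing to the completion gives a linear isometry $J\colon E^*\to X^*$ with $(Jx^*)|_E=x^*$. By \eqref{eq:signs}, each family $Jx_{i1}^*,\dots,Jx_{im}^*$ is admissible.

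Let $P$ be a non-zero $L$-projection on $X$. Choose $\psi\in S_{X^*}$ taking the value $1$ at a unit vector of $P(X)$, and set
\begin{equation}\label{eq:witness}
\phi=\psi\circ P,\qquad y_{ij}=(Jx_{ij}^*)\circ(I-P).
\end{equation}
Then $\|\phi\|=1$, which gives (W3). Condition (W1) holds because
\[
|\phi(z)|+\sum_j|y_{ij}(z)|\le\|Pz\|+\|z-Pz\|=\|z\|\qquad(z\in X).
\]
As $P$ runs through the sequence of Lemma \ref{lem:small}, $y_{ij}|_E$ tends to $x_{ij}^*$ in $(B_{E^*},w^*)$. By \eqref{eq:start} and the $w^*$-continuity of the $f_i$, some choice of $P$ gives (W2) as well. We now have a witness on $X$.

Since $\bigcup_kE^{(2k}$ is dense in $X$, the restriction of $\phi$ to some $E^{(2k}$ has norm greater than $1-\eta$. Restricting all the functionals gives a witness on this $E^{(2k}$. Applying Lemma \ref{lem:descent} $k$ times gives a witness on $E$, and Lemma \ref{lem:estimate} provides $x$. The norm is octahedral because $\|\delta_x\|=1$.
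\end{proof}

\section{Spaces with an almost square dual}\label{sec:asq}

A Banach space $Y$ is \emph{almost square} \cite{ALL} if, for every finite set $A\subseteq S_Y$ and $\theta>0$, some $y\in S_Y$ satisfies $\|a\pm y\|\le1+\theta$ for all $a\in A$. The same then holds for finite sets $A\subseteq B_Y$, because $ta\pm y=t(a\pm y)\pm(1-t)y$ for $0\le t\le1$.

When $E^*$ is almost square, a witness on $E$ is available at once. We recover \cite[Theorem 4.1]{DMRR}, with the additional information that generators suffice.

\begin{thm}\label{thm:asq}
If $E^*$ is almost square, then the conclusions of Theorem \ref{thm:main} hold for $E$.
\end{thm}

\begin{proof}
Put $\eta=\eps/4$, take $x_{ij}^*$ as in \eqref{eq:start}, and let $\theta>0$. The finitely many sums $\sum_j\sigma_jx_{ij}^*$ lie in $B_{E^*}$. Hence some $y^*\in S_{E^*}$ satisfies $\|\sum_j\sigma_jx_{ij}^*\pm y^*\|\le1+\theta$ for all $i$ and all signs $\sigma_j$. By \eqref{eq:signs}, the functionals $\phi=y^*/(1+\theta)$ and $y_{ij}=x_{ij}^*/(1+\theta)$ satisfy (W1). By positive homogeneity, they satisfy (W2) and (W3) when $\theta$ is small. Now apply Lemma \ref{lem:estimate}.
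\end{proof}

\section{Remarks and an open question}\label{sec:remarks}

\begin{rem}
For a non-reflexive $L$-embedded space, neither $E^{(\infty}$ nor Lemma \ref{lem:small} is needed. Let $P$ be the non-zero $L$-projection on $E^{**}$ with kernel $E$, and let $J\colon E^*\to E^{***}$ be the canonical embedding. Then \eqref{eq:witness} defines a witness on $E^{**}$, since $y_{ij}|_E=x_{ij}^*$. One application of Lemma \ref{lem:descent}, followed by Lemma \ref{lem:estimate}, completes the proof.
\end{rem}

A dual space $Z^*$ has the \emph{$w^*$-symmetric strong diameter two property} ($w^*$-SSD2P) if, for all $w^*$-slices $S_1,\dots,S_n$ of $B_{Z^*}$ and $\eps>0$, there are $\mu_i\in S_i$ and $\nu\in B_{Z^*}$ with $\|\nu\|>1-\eps$ and $\mu_i\pm\nu\in S_i$ for every $i$. Langemets observed that $FBL[E]^*$ has this property when $E^*$ is almost square \cite[Remark 4.2]{DMRR}.

\begin{rem}\label{rem:ssd2p}
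The space $FBL[E]^*$ also has the $w^*$-SSD2P under the hypothesis of Theorem \ref{thm:main}. Indeed, let $S_i=\{\mu\in B_{FBL[E]^*}:\mu(f_i)>1-\alpha_i\}$ with $\|f_i\|=1$ and $\alpha_i>0$. Take a witness on $E$ with $\eta\le\eps$ and $2\eta\le\min_i\alpha_i$. Let $s_{ij}$ be the sign of $f_i(y_{ij})$, and define
\[
\mu_i(f)=\sum_js_{ij}f(y_{ij}),\qquad\nu(f)=f(\phi)\qquad(f\in FBL[E]).
\]
By (W1) and \eqref{eq:norm}, the functionals $\mu_i$, $\nu$ and $\mu_i\pm\nu$ have norm at most one. By (W2), $\mu_i(f_i)>1-\eta$. The proof of Lemma \ref{lem:estimate} shows that $|\nu(f_i)|<\eta$ and that $\nu(\delta_x)>1-\eta$ for some $x\in S_E$. Hence $\mu_i,\mu_i\pm\nu\in S_i$ and $\|\nu\|>1-\eps$.
\end{rem}

A witness is an analogue of the $w^*$-SSD2P of $E^*$ in which single functionals are replaced by admissible families. We do not know whether single functionals are enough.

\begin{question}
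If $E^*$ has the $w^*$-SSD2P, must the norm of $FBL[E]$ be octahedral?
\end{question}

\end{document}
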